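\documentclass[11pt,letterpaper]{article}

\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage{hyperref}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\epsilon}{\varepsilon}

\theoremstyle{remark}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}
\title{An Analysis of Binary Tree Hashing:\\ The Insertion Exponent Is $1+\ln 2$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In 1977, Gonnet and Munro, and independently Mallach, proposed a hash table in which each insertion runs a breadth-first search for the cheapest way to push keys forward in their probe sequences. The scheme is known as \emph{binary tree hashing}. Gonnet and Munro argued heuristically that it has constant average query time even when full, and that an insertion costs about as much as an unsuccessful search, which is $O(\epsilon^{-1})$ at load factor $1-\epsilon$.

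We show that the first claim is true and the second is false. The worst-case expected insertion time up to load factor $1-\epsilon$ is $\epsilon^{-(1+\ln 2)\pm o(1)}$, and filling a table of size $n$ takes expected time $n^{1+\ln 2+o(1)}\approx n^{1.693}$ rather than $O(n\log n)$.

The extra $\ln 2$ comes from \emph{spoiled randomness}: almost every probe that an insertion makes has been made before, and is certain to fail. Kuszmaul recently used the coupon-collector lemma to show that such probes do little harm to Brent's method. For binary tree hashing they dominate the running time, and the same lemma yields both the upper and the lower bound.
\end{abstract}

\section{Introduction}

In 1977, Gonnet and Munro \cite{GM77,GM79} and Mallach \cite{Mallach77} independently proposed a generalization of Brent's insertion method \cite{Brent73}. To make room for a new key, Brent's method may push one old key forward in its probe sequence. \emph{Binary tree hashing} lets that key push another, and so on, and it selects the chain of moves that adds the least to the total query time.

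Here is the scheme in detail. The table is an array $A$ of $n$ slots, and the hash values $h_1(x),h_2(x),\ldots\in[n]$ of all keys are independent and uniform. A stored key $y$ has an \emph{index} $p(y)$ and sits in slot $h_{p(y)}(y)$, so a query finds it within $p(y)$ probes. To insert $x$, we search a binary tree. A node with label $(y,j)$ stands for the attempt to put $y$ in slot $h_j(y)$, and the root is $(x,1)$. If slot $h_j(y)$ holds a key $z$, then either $y$ tries its next slot or $z$ does. The left child of the node is therefore $(y,j+1)$ and its right child is $(z,p(z)+1)$. The search goes level by level and stops at the first free slot (Algorithm \ref{alg:insert}). The \emph{time} of an insertion is the number of nodes that it examines.\footnote{We do not charge for looking up $p(z)$, and the order within a level is irrelevant to our results. The final path never displaces a key twice: the subtree below a node depends only on its label, so a repeated label would give a shorter path to a free slot.}

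\begin{algorithm}
\caption{Insertion in Binary Tree Hashing}
\label{alg:insert}
\begin{algorithmic}[1]
\Procedure{Insert}{$x$}
\State $Q\gets$ a first-in-first-out queue containing the root $(x,1)$
\Loop
    \State Remove the first node $(y,j)$ from $Q$
    \If{$A[h_j(y)]$ is empty}
        \For{each key $w$ on the path from the root to this node}
            \State Let $(w,i)$ be the last node of the path with key $w$
            \State Put $w$ in slot $h_i(w)$ and set $p(w)\gets i$
        \EndFor
        \State \Return
    \EndIf
    \State $z\gets A[h_j(y)]$
    \State Append the children $(y,j+1)$ and $(z,p(z)+1)$ to $Q$
\EndLoop
\EndProcedure
\end{algorithmic}
\end{algorithm}

Using an approximate model and simulations, Gonnet and Munro concluded that a random key in a full table can be found in about $2.13$ probes. They also stated, as an advantage of the scheme, that the expected insertion time is proportional to the time for an unsuccessful search \cite{GM79}. At load factor $1-\epsilon$ this would be $O(\epsilon^{-1})$, so the improved queries would come at no asymptotic cost.

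The scheme became one of the standard reordering methods (see the survey \cite{MunroCelis86}), but to our knowledge it has never been rigorously analyzed. Even Brent's method was analyzed only this year, by Kuszmaul \cite{Kuszmaul26}, who proved that it has $O(1)$ amortized expected query time and $O(\epsilon^{-1})$ expected insertion time.

In this note, we determine the insertion exponent of binary tree hashing. It is $1+\ln 2\approx 1.693$.

\begin{theorem}
\label{thm:main}
Let $n$ be sufficiently large, let $\epsilon\in[1/n,1/2]$ be a multiple of $1/n$, and let $\Lambda=\ln\epsilon^{-1}$. Binary tree hashing in a table of size $n$ has the following properties.
\begin{enumerate}
\item[(i)] The insertion performed at load factor $1-\epsilon$ has expected time at most $\epsilon^{-(1+\ln 2)}\cdot 2^{O(\Lambda^{2/3})}$.
\item[(ii)] The first $(1-\epsilon)n$ insertions have total expected time $\Omega(n\epsilon^{-\ln 2})$, and one of them has expected time at least $\epsilon^{-(1+\ln 2)}\cdot 2^{-O(\Lambda^{2/3})}$.
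\item[(iii)] At every load factor, including $1$, a uniformly random stored key has expected query time $O(1)$.
\end{enumerate}
\end{theorem}

Thus the worst-case expected insertion time, meaning the largest expected time of any insertion up to load factor $1-\epsilon$, is $\epsilon^{-(1+\ln2)\pm o(1)}$ as $\epsilon\to0$. The expected time to fill the table is $n^{1+\ln 2+o(1)}$. In particular, the $O(\epsilon^{-1})$ claim is false, and binary tree hashing is polynomially slower than Brent's method. This is not because a search revisits its own nodes: for $\epsilon\ge n^{-1/2}$, the exponent is the same if we count only the distinct slots that an insertion examines (Proposition \ref{prop:distinct}).

Our starting point is the idea behind Kuszmaul's proof \cite{Kuszmaul26}, which is to separate fresh probes from spoiled ones and to count the spoiled hash values with the coupon-collector lemma. Kuszmaul and Mitzenmacher \cite{KM25} had earlier treated first-time probes as coupons in cuckoo hashing. Part (iii) can also be obtained by adapting the argument of \cite{Kuszmaul26}, so our contribution is parts (i) and (ii). Bounding an eviction search by graph expansion is standard for cuckoo hashing \cite{FPSS05,FPS13,BF24}. There, however, the underlying graph is random, whereas ours is selected by the algorithm from unbounded probe sequences, and we need its exact growth rate. The main new step is to show that the coupon-collector lemma limits this selection.

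Much is now known about open addressing with reordering. There are tables with constant expected query time whose updates take expected time $O(\log\log\epsilon^{-1})$ \cite{BKZ24}, or $O(1)$ if there are no deletions \cite{FKK26}. These use specially designed probe sequences. Our question is instead how a classical algorithm behaves, as in the recent work on Brent's method \cite{Kuszmaul26} and on quadratic probing \cite{HKLWYZ26}. We do not address the constant $2.13$, the length of the longest probe sequence, or the version of the scheme that uses double hashing.

\section{The Analysis}

This section proves Theorem \ref{thm:main}. We start with an informal explanation of the exponent.

Put the root at level $1$, and call the level at which an insertion finds a free slot its \emph{depth} $D$. The time $T$ of the insertion satisfies
\begin{equation}
2^{D-1}\le T<2^D,
\label{eq:time}
\end{equation}
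and the insertion increases $\sum_y p(y)$ by exactly $D$. If every node had probability $\epsilon$ of being free, then $D$ would be about $\log_2\epsilon^{-1}$ and $T$ would be about $\epsilon^{-1}$.

But a table cannot reach load factor $1-\epsilon$ until about $n\Lambda$ different hash values have been probed, where $\Lambda=\ln\epsilon^{-1}$. A typical key has index $O(1)$, so about $\Lambda$ of the hash values \emph{ahead} of it have already been tried and found occupied. To get past them, the search must take $\Lambda$ left steps in a row. Only a fraction $2^{-\Lambda}=\epsilon^{\ln 2}$ of the nodes end in such a run. Making $\epsilon^{-1}$ new probes should therefore take $\epsilon^{-(1+\ln 2)}$ nodes, which corresponds to depth $\gamma\Lambda$ for
$$\gamma=1+1/\ln 2 .$$

The lower bound follows this outline closely. The difficulty lies in the upper bound. In Brent's method, the keys considered for displacement are found by the new key's own probes, so they are random. Here they are found through long chains of old probes, which have already shaped the table. We must rule out that these chains merge into a small part of the table, or that they avoid the keys with few old probes.

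Following \cite{Kuszmaul26}, we call the first examination of a hash value $h_j(y)$ a \emph{fresh} probe, and we call the value \emph{spoiled} from then on. The spoiled values of $y$ always form an initial segment $h_1(y),\ldots,h_{s(y)}(y)$, with $s(y)\ge p(y)$. We write $N=\sum_y s(y)$ for the number of fresh probes so far. From now on $\log$ has base $2$, and $n$ is sufficiently large.

Listed in the order in which they are made, the fresh probes are independent uniform slots. A probe that finds a free slot causes it to be filled, so between insertions the occupied slots are exactly those that appear in the list. This gives the form of the coupon-collector lemma that we need.

\begin{lemma}
\label{lem:coupon}
Let $\epsilon\ge 1/n$, $\Lambda=\ln\epsilon^{-1}$ and $k\ge0$. After $(1-\epsilon)n$ insertions,
$$\E[N]\ge n(\Lambda-1)\qquad\text{and}\qquad \Pr[N>n(\Lambda+k)]\le 2e^{-k}.$$
Also, the probability that $n(\ln n+k)$ or more fresh probes are ever made while some slot remains unprobed is at most $e^{-k}$.
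\end{lemma}
\begin{proof}
We have $\E[N]=\sum_{m=\epsilon n+1}^{n}n/m\ge n(\Lambda-1)$. After $m$ uniform samples, the expected number of unsampled slots is at most $ne^{-m/n}$. Both tail bounds follow from Markov's inequality.
\end{proof}

To describe what a search can reach, fix the table between two insertions and define a directed graph on its slots. If slot $u$ holds key $y$, then for each $j\ge1$ there is an edge of \emph{length} $j$ from $u$ to $h_{p(y)+j}(y)$. Free slots have no outgoing edges. Let $B_t(R)$ be the ball of slots at distance at most $t$ from a set $R$. The definition of the search tree gives the following fact about the next insertion, of a key $x$, for all integers $j\ge1$ and $t,a\ge0$.
\begin{quote}
$(\ast)$ Suppose that $R\subseteq\{h_1(x),\ldots,h_j(x)\}$ and $D>j+t+a$. Then every slot of $B_t(R)$ is occupied and is examined by level $j+t$. For every key $y$ in the ball, the values $h_{p(y)+1}(y),\ldots,h_{p(y)+a}(y)$ are examined, and found occupied, by level $j+t+a$.
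\end{quote}

We would like balls to double in size with each unit of radius. This will hold if no small set of slots contains many more edges than slots. Fix integers $\ell\ge5$ and $b_0\ge1$ and a real number $\delta\in[2^{-\ell},1/2]$. For a set $B$ of slots and an occupied slot $u\in B$, let $m_B(u)$ be the largest $m\le 2^{\ell-1}$ such that the edges of lengths $1,\ldots,m$ out of $u$ all end in $B$. Set $m_B(u)=0$ for free slots. We call the table \emph{sparse} if every set $B$ with $b_0\le|B|\le(1-\delta)n$ satisfies
$$\sum_{u\in B}m_B(u)\le\rho(|B|)\cdot|B|,\qquad\text{where}\quad\rho(b)=1+\frac{5\ell}{\log(n/b)} .$$

A union bound over keys and their indices does not establish this, since we have no good bound on the individual indices. Instead, we name the position of a key by the \emph{time at which that hash value was first probed}. There are only $N$ such times, however the algorithm has distributed its probes among the keys.

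\begin{lemma}
\label{lem:sparse}
After any fixed number of insertions, the probability that $N\le 2^{\ell-1}n$ and the table is not sparse is at most $2\cdot2^{-\ell b_0}$.
\end{lemma}
\begin{proof}
Let $M=2^\ell$. We reveal hash values one at a time. First come the fresh probes of the insertions, in order. Then, for each stored key $y$ in turn, we reveal the remaining values $h_j(y)$ with $j\le p(y)+M/2$, in increasing order of $j$. The past determines which value is revealed next, and that value is uniform given the past. The values of each key are revealed consecutively in $j$. If $N\le Mn/2$, there are at most $Mn$ reveals.

Suppose that a set $B$ of size $b$ violates sparseness, and write $\rho=\rho(b)$ and $m=\lfloor\rho b\rfloor+1$. Then there are $q\le b$ distinct keys $y_1,\ldots,y_q$ and nonnegative integers $m_1,\ldots,m_q$ with sum $m$ such that
$$h_{p(y_i)}(y_i),\ h_{p(y_i)+1}(y_i),\ \ldots,\ h_{p(y_i)+m_i}(y_i)\in B\qquad\text{for all } i.$$
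Let $c_i\le Mn$ be the time at which $h_{p(y_i)}(y_i)$ is revealed, and order the keys so that $c_1<\cdots<c_q$.

Now fix $B$, the times $c_i$ and the lengths $m_i$ in advance. For each $i$, \emph{mark} the reveal at time $c_i$ and the next $m_i$ reveals that belong to the same key. Whether a reveal is marked is known before its value is seen. A violation with this description has $q+m$ marked reveals, all of which land in $B$. Its probability is therefore at most $(b/n)^{q+m}$.

There are at most $(en/b)^b$ choices of $B$ and at most $\binom{m+b}{b}\le(e(\rho+2))^b$ choices of lengths. The choices of $q$ and of the times contribute
$$\sum_{q\le b}\binom{Mn}{q}\Big(\frac bn\Big)^q\le\sum_{q\le b}\frac{(Mb)^q}{q!}\le(eM)^b .$$
Finally, $(b/n)^m\le(b/n)^{\rho b}=(b/n)^bM^{-5b}$ by the definition of $\rho$. So a violation of size $b$ has probability at most $(e^3(\rho+2)M^{-4})^b$. Since $\log(n/b)\ge\delta\ge1/M$, we have $\rho+2\le3+5\ell M\le M^3/e^3$. The probability is thus at most $M^{-b}$, and we sum over $b\ge b_0$.
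\end{proof}

In a sparse table, balls grow at nearly the largest possible rate until they cover almost every slot.

\begin{lemma}
\label{lem:growth}
Let $\lambda=\ell/\delta$ and $r=\log(n/b_0)$. There is an integer
$$t\le r+O\big(\lambda\cdot\min\{\log(\lambda+r),\ \log n\}\big),$$
depending only on the parameters, with the following property. If $t\le2^{\ell-1}$ and the table is sparse, then for every set $R$ of at least $b_0$ slots, the ball $B_t(R)$ contains a free slot or has more than $(1-\delta)n$ slots.
\end{lemma}
\begin{proof}
Suppose that $1\le t\le2^{\ell-1}$ and that $B_t(R)$ has neither property. We bound $t$. Let $\beta_i=|B_i(R)|$ and $S_i=\beta_0+\cdots+\beta_i$. For $1\le i\le t$, a slot $u$ at distance $j\le i$ from $R$ has $m_{B_i(R)}(u)\ge i-j$. These lower bounds add up to $S_{i-1}$, so sparseness gives $S_{i-1}\le\rho(\beta_i)\beta_i$. Using $1+z\ge2^z$ for $z\in[0,1]$, we obtain
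\begin{equation}
S_i=S_{i-1}+\beta_i\ge2^{1/\rho(\beta_i)}\,S_{i-1}.
\label{eq:growth}
\end{equation}
Note that $\rho(\beta_i)\le6\lambda$. Hence $S_i$ doubles at least once in every $\lceil6\lambda\rceil$ steps, and $S_{t-1}\le6\lambda n$. As $S_i\ge i$, we have $S_i\ge 6\lambda$ after $\lceil 6\lambda\rceil$ steps, and it follows that $t=O(\lambda\log n)$.

For the other bound, let $z_i=\log(n/S_i)$, so that $z_0\le r$. Consider a step $i\ge1$ with $z_i\ge1$. Since $\beta_i\le S_i$, inequality \eqref{eq:growth} gives $z_{i-1}\ge z_i+\Delta$, where $\Delta=(1+5\ell/z_i)^{-1}\le1$. The increasing function $\Phi(z)=z+10\ell\ln z$ has derivative at least $1/\Delta$ on $[z_i,z_i+\Delta]$, so $\Phi(z_{i-1})-\Phi(z_i)\ge1$. There are therefore at most $\Phi(\max\{r,1\})$ such steps. After them $S_i>n/2$, and at most $\log(12\lambda)$ further doublings are possible. Thus $t\le r+O(\lambda\log(\lambda+r))$.
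\end{proof}

We can now bound the depth of an insertion. The search uses about $\log\epsilon^{-1}$ levels to reach $\epsilon^{-1}$ keys that have at most about $\Lambda$ spoiled values each. It then uses about $\Lambda$ more levels to get past those values. Because time is exponential in depth, we need a tail bound that decays faster than $2^{-D}$.

\begin{lemma}
\label{lem:depth}
There is a constant $C$ such that, for every $\epsilon\in[1/n,1]$ and every integer $k\ge1$, the depth of the insertion at load factor $1-\epsilon$ satisfies
$$\Pr\big[D>\gamma\Lambda+1.3k+C(1+\Lambda^{2/3})\big]\le Ce^{-k},\qquad\text{where }\Lambda=\ln\epsilon^{-1}.$$
\end{lemma}
\begin{proof}
Let $x$ be the key being inserted. The quantities $N$ and $s(y)$, and all balls, refer to the table just before the insertion.

\medskip\noindent\emph{Case 1: $\epsilon n\ge\ln^4n$ and $k\le\ln^2n$.} This is the main case. Let $L=\Lambda+k+L_0$ for a sufficiently large constant $L_0\ge e^{20}$, and set
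$$\delta=L^{-1/2},\qquad\ell=\lceil2\log L\rceil,\qquad b_0=\lfloor\epsilon\delta n/10\rfloor,\qquad j=\lceil k/10\rceil .$$
Then $b_0\ge k$. The radius in Lemma \ref{lem:growth} satisfies
$$t\le\log\epsilon^{-1}+O(\sqrt L\log^2L)\le\Lambda/\ln2+O(L^{2/3}),$$
which is at most $2^{\ell-1}$. By Lemmas \ref{lem:coupon} and \ref{lem:sparse}, except with probability $4e^{-k}$, we have $N\le n(\Lambda+k)$ and the table is sparse. Call this event $\mathcal G$.

Let $a=\lceil(\Lambda+k)/(1-2\delta)\rceil=\Lambda+k+O(\sqrt L)$, and call a key $y$ \emph{light} if $s(y)\le a$. On $\mathcal G$, at most $N/a\le(1-2\delta)n$ keys are not light. Call a slot $u$ \emph{poor} if $B_t(\{u\})$ contains no free slot and fewer than $10/\epsilon$ light keys.

We claim that on $\mathcal G$ there are fewer than $b_0$ poor slots. Otherwise, let $R$ consist of $b_0$ of them. The ball $B_t(R)$ is the union of their balls, so it contains no free slot and at most $10b_0/\epsilon\le\delta n$ light keys. But by Lemma \ref{lem:growth} it contains more than $(1-\delta)n$ keys, and so more than $\delta n$ light ones. This proves the claim.

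The event $\mathcal G$ and the set of poor slots depend only on the hash values of the stored keys. So the probability that $\mathcal G$ holds and $h_1(x),\ldots,h_j(x)$ are all poor is at most $(b_0/n)^j\le\delta^j\le e^{-k}$.

Now suppose that one of these $j$ slots is not poor and that $D>j+t+(a+j)$. By $(\ast)$, its ball has no free slot, so it has at least $10/\epsilon$ light keys. Again by $(\ast)$, the search examines the next $a+j$ values of each of these keys without success. At least $j$ of these values per key were not spoiled before the insertion. Thus the insertion makes at least $10j/\epsilon$ failed fresh probes. Each fresh probe succeeds with probability $\epsilon$ given the preceding ones, so the unconditional probability of this many failures is at most $e^{-10j}\le e^{-k}$.

By a union bound, except with probability $6e^{-k}$,
$$D\le t+a+2j\le\gamma\Lambda+1.2k+O(L^{2/3}).$$
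The last term is at most $0.1k+O(1+\Lambda^{2/3})$, as required.

\medskip\noindent\emph{Case 2: $\epsilon n<\ln^4n$ or $k>\ln^2n$.} Here we can afford to let the search cover almost the whole table. We show that, except with probability $O(e^{-k})$,
\begin{equation}
D\le\gamma\ln n+1.2k+O(\ln^{2/3}n).
\label{eq:case2}
\end{equation}
This suffices: if $\epsilon n<\ln^4n$ then $\ln n\le\Lambda+4\ln\ln n$, and if $k>\ln^2n$ then the right side of \eqref{eq:case2} is at most $1.3k$. Set
$$\delta=(\ln n)^{-1/2},\quad b_0=\Big\lceil\frac{\min\{k,\ln^3n\}}{20}\Big\rceil,\quad\ell=\Big\lceil2\log(\ln n+k)+\frac{2k}{b_0}\Big\rceil,\quad j=b_0+\Big\lceil\frac k{20}\Big\rceil .$$
If $k\le\ln^3n$, then $\ell=O(\log\log n)$, and the error term in Lemma \ref{lem:growth} is $O(\ln^{2/3}n)$. If $k>\ln^3n$, then $\ell=O(\log k+k/\ln^3n)$, and the error term is $O(\ell\ln^{3/2}n)\le k/50$. In both cases
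$$t\le\log n+k/50+O(\ln^{2/3}n)\le2^{\ell-1}.$$

By Lemmas \ref{lem:coupon} and \ref{lem:sparse}, the table is sparse except with probability $4e^{-k}$. Let $R=\{h_1(x),\ldots,h_j(x)\}$. If $|R|<b_0$, then at least $\lceil k/20\rceil$ of these values repeat one of fewer than $b_0$ earlier slots. This has probability at most $2^j(b_0/n)^{\lceil k/20\rceil}\le e^{-k}$.

Let $a=\lceil(\ln n+k)/(1-\delta)\rceil$, and suppose that the table is sparse, $|R|\ge b_0$, and $D>j+t+a$. By $(\ast)$ and Lemma \ref{lem:growth}, the ball $B_t(R)$ contains more than $(1-\delta)n$ keys. Each of them has at least $a$ spoiled values once level $j+t+a$ is complete. At that moment at least $n(\ln n+k)$ fresh probes have been made, and some slot is still unprobed. By Lemma \ref{lem:coupon}, this has probability at most $e^{-k}$. Since $j+t+a$ is at most the right side of \eqref{eq:case2}, the proof is complete.
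\end{proof}

For the lower bound we use the coupon-collector lemma in the opposite direction. It says that many values \emph{must} be spoiled, and the next lemma says that spoiling them is exponentially expensive. The lemma holds for every outcome of the hash functions.

\begin{lemma}
\label{lem:work}
Suppose that at least $n/2$ insertions have been performed, in total time $W$. Then
$$N\le\sum_yp(y)+n\log(W/n)+4n .$$
\end{lemma}
\begin{proof}
Fix $j\ge1$ and a key $y$ with $s(y)-p(y)\ge j$. Consider the insertion that first examined a node $(y,s(y))$, and let $D$ and $T$ be its depth and time. Let $p'\le p(y)$ be the index of $y$ before that insertion, with $p'=0$ if $y$ was the new key. The node is reached from a node $(y,p'+1)$ by $s(y)-p'-1\ge j-1$ left steps. So $y$ appears in the tree at level $D-j+1$ or earlier. By \eqref{eq:time}, these levels contain at most $2^{D-j+1}\le4T/2^j$ nodes.

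Summing over insertions, at most $4W/2^j$ keys have $s(y)-p(y)\ge j$. With $J=\lceil\log(4W/n)\rceil\ge1$, we get
$$\sum_y\big(s(y)-p(y)\big)\le\sum_{j\ge1}\min\{n,\,4W/2^j\}\le nJ+n\le n\log(W/n)+4n.\qedhere$$
\end{proof}

Theorem \ref{thm:main} now follows by combining Lemmas \ref{lem:depth} and \ref{lem:work}.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Since $2^{1.3}<e$ and $2^{\gamma\Lambda}=\epsilon^{-(1+\ln2)}$, Lemma \ref{lem:depth} gives, at every load factor $1-\epsilon<1$,
\begin{equation}
\E[T]\le\E[2^D]\le2^{\gamma\Lambda+O(1+\Lambda^{2/3})}\sum_{k\ge0}\Big(\frac{2^{1.3}}{e}\Big)^k=\epsilon^{-(1+\ln2)}\cdot2^{O(1+\Lambda^{2/3})} .
\label{eq:upper}
\end{equation}
This proves (i).

The same lemma gives $\E[D]=O(1+\Lambda)$. The sum of the indices equals the sum of the depths, so after any number $i\le n$ of insertions,
\begin{equation}
\E\Big[\sum_yp(y)\Big]=\sum_{m=n-i+1}^{n}O\Big(1+\ln\frac nm\Big)=O(i).
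\label{eq:indices}
\end{equation}
This proves (iii).

For (ii), let $W$ be the total time of the first $(1-\epsilon)n$ insertions. Take expectations in Lemma \ref{lem:work}. By Lemma \ref{lem:coupon}, equation \eqref{eq:indices} and Jensen's inequality,
$$n(\Lambda-1)\le n\log(\E[W]/n)+O(n).$$
Hence $\E[W]\ge cn2^\Lambda=cn\epsilon^{-\ln2}$ for a constant $c>0$.

It remains to show that this time is concentrated in the last insertions. Let $g=C'\Lambda^{2/3}$ for a large constant $C'$. By \eqref{eq:upper}, the insertions performed with more than $\epsilon e^gn$ free slots have total expected time at most
$$2^{O(\Lambda^{2/3})}\sum_{m>\epsilon e^gn}(n/m)^{1+\ln2}\le n\epsilon^{-\ln2}\cdot2^{O(\Lambda^{2/3})-g}\le\tfrac c2\,n\epsilon^{-\ln2}.$$
At most $\epsilon e^gn$ insertions remain, so one of them has expected time at least $\frac c2\,\epsilon^{-(1+\ln2)}e^{-g}$.
\end{proof}

Finally, an implementation could skip any node whose label has already occurred in the current search. This would not change the table, and the following proposition shows that, for $\epsilon\ge n^{-1/2}$, it would not change the exponent either.

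\begin{proposition}
\label{prop:distinct}
If $n^{-1/2}\le\epsilon\le1/2$, then one of the first $(1-\epsilon)n$ insertions examines at least $\epsilon^{-(1+\ln2)}\cdot2^{-O(\Lambda^{3/4})}$ distinct slots in expectation.
\end{proposition}
\begin{proof}
We may assume that $\Lambda$ is large. Take the insertion from Theorem \ref{thm:main}(ii). There is an integer $d=\gamma\Lambda-O(\Lambda^{2/3})$, with $d\le\gamma\Lambda$, such that $\E[2^D]\ge4\cdot2^d$. Outcomes with $D\le d$ contribute at most $2^d$ to this expectation. By Lemma \ref{lem:depth}, so do outcomes with $D>\gamma\Lambda+C''\Lambda^{2/3}$, if the constant $C''$ is large enough. Therefore $\Pr[D>d]\ge2^{-O(\Lambda^{2/3})}$.

Set $b_0=\lceil\Lambda^{3/4}\rceil$, $\ell=\lceil2\log\Lambda\rceil$ and $\delta=1/2$, and let $R$ be the set of the first $2b_0$ hash values of the new key. By Lemmas \ref{lem:coupon} and \ref{lem:sparse}, the table is sparse except with probability $O(e^{-b_0})$. Also $\Pr[|R|<b_0]\le(4b_0/n)^{b_0}\le e^{-b_0}$. So with probability $2^{-O(\Lambda^{2/3})}$, the table is sparse, $|R|\ge b_0$, and $D>d$.

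On this event, let $t=d-2b_0\le2^{\ell-1}$. By $(\ast)$, all slots of $B_t(R)$ are occupied and are examined by level $d$. There are at most $2^d\le n^{0.85}$ of them, so \eqref{eq:growth} applies with $\rho(\beta_i)\le1+O(\ell/\log n)$ for all $1\le i\le t$. As $t\le\log n$, it gives $S_t\ge2^{t-O(\ell)}$. Thus
$$|B_t(R)|\ge S_t/(t+1)\ge2^{\gamma\Lambda-O(\Lambda^{3/4})},$$
and multiplying by the probability of the event completes the proof.
\end{proof}

\begin{thebibliography}{HKL+26}

\bibitem[BF24]{BF24}
Tolson Bell and Alan Frieze.
\newblock $O(1)$ insertion for random walk $d$-ary cuckoo hashing up to the load threshold.
\newblock In \emph{FOCS}, 2024. arXiv:2401.14394.

\bibitem[BKZ24]{BKZ24}
Michael~A. Bender, William Kuszmaul, and Renfei Zhou.
\newblock Tight bounds for classical open addressing.
\newblock In \emph{FOCS}, 2024. arXiv:2409.11280.

\bibitem[Bre73]{Brent73}
Richard~P. Brent.
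\newblock Reducing the retrieval time of scatter storage techniques.
\newblock \emph{Communications of the ACM}, 16(2):105--109, 1973.

\bibitem[FKK26]{FKK26}
Mart\'{\i}n Farach-Colton, Andrew Krapivin, and William Kuszmaul.
\newblock Incremental open addressing has no time-space tradeoff.
\newblock arXiv:2611.04186, 2026.

\bibitem[FPS13]{FPS13}
Nikolaos Fountoulakis, Konstantinos Panagiotou, and Angelika Steger.
\newblock On the insertion time of cuckoo hashing.
\newblock \emph{SIAM Journal on Computing}, 42:2156--2181, 2013.

\bibitem[FPSS05]{FPSS05}
Dimitris Fotakis, Rasmus Pagh, Peter Sanders, and Paul Spirakis.
\newblock Space efficient hash tables with worst case constant access time.
\newblock \emph{Theory of Computing Systems}, 38:229--248, 2005.

\bibitem[GM77]{GM77}
Gaston~H. Gonnet and J.~Ian Munro.
\newblock The analysis of an improved hashing technique.
\newblock In \emph{STOC}, 1977.

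\bibitem[GM79]{GM79}
Gaston~H. Gonnet and J.~Ian Munro.
\newblock Efficient ordering of hash tables.
\newblock \emph{SIAM Journal on Computing}, 8(3):463--478, 1979.

\bibitem[HKL+26]{HKLWYZ26}
Yang Hu, William Kuszmaul, Jingxun Liang, Stefan Walzer, Huacheng Yu, and Renfei Zhou.
\newblock Quadratic probing insertions are $\epsilon^{-(1+o(1))}$ time.
\newblock arXiv:2608.28512, 2026.

\bibitem[KM25]{KM25}
William Kuszmaul and Michael Mitzenmacher.
\newblock Efficient $d$-ary cuckoo hashing at high load factors by bubbling up.
\newblock In \emph{SODA}, 2025. arXiv:2501.02312.

\bibitem[Kus26]{Kuszmaul26}
William Kuszmaul.
\newblock An analysis of Brent's insertion method for hash tables.
\newblock arXiv:2608.00762, 2026.

\bibitem[Mal77]{Mallach77}
Efrem~G. Mallach.
\newblock Scatter storage techniques: A unifying viewpoint and a method for reducing retrieval times.
\newblock \emph{The Computer Journal}, 20(2):137--140, 1977.

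\bibitem[MC86]{MunroCelis86}
J.~Ian Munro and Pedro Celis.
\newblock Techniques for collision resolution in hash tables with open addressing.
\newblock In \emph{Fall Joint Computer Conference}, 1986.

\end{thebibliography}

\end{document}
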